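\RequirePackage{amsmath}
\documentclass{llncs}
\usepackage{amsfonts}

\DeclareMathOperator{\tops}{top}
\DeclareMathOperator{\bots}{bot}
\let\doendproof\endproof
\renewcommand{\endproof}{\qed\doendproof}
\renewcommand{\implies}{\Rightarrow}
\renewcommand{\iff}{\Leftrightarrow}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}[2]{\langle #1 \mid #2\rangle}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{Level Planarity: Transitivity by Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Br\"uckner, Rutter and Stumpf showed that three properties of a proper level
graph are equivalent: it is (radial) level planar, its star form has a (radial)
Hanani-Tutte drawing, and its ordering constraints without transitivity are
satisfiable. Their proof takes the hard implication from the Hanani-Tutte
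theorems of Fulek et al. We give a short proof from first principles. It makes
any solution of the constraints transitive by repeating the pivoting step of
quicksort. The strong Hanani-Tutte theorems for level planarity and radial level
planarity follow as corollaries.
\end{abstract}

\section{Introduction}

A \emph{level graph} is a directed graph $G=(V,E)$ with a map
$\ell\colon V\to\{1,\dots,k\}$ that increases along every edge. A \emph{level
drawing} puts each vertex $v$ at height $\ell(v)$ and draws the edges as
strictly rising curves. A \emph{radial level drawing} uses the distance from the
origin in place of the height. The graph is \emph{(radial) level planar} if it
has such a drawing without crossings. Both properties can be decided in linear
time, by intricate algorithms~\cite{bbf,jl}.

Randerath et al.~\cite{randerath} proposed a much simpler test. Subdivide the
edges so that $G$ is \emph{proper}, i.e., all edges join consecutive levels. For
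distinct vertices $u,w$ on a common level, let the variable $uw$ say that $u$ is
left of $w$. Then $G$ is level planar if and only if the following constraints
can be satisfied.
\begin{alignat}{2}
 uw &\iff \neg wu &\qquad& \text{for distinct $u,w$ on one level}
   \label{eq:cons}\\
 uw\land wy &\implies uy && \text{for distinct $u,w,y$ on one level}
   \label{eq:trans}\\
 uw &\iff vx && \text{for independent $(u,v),(w,x)\in E$, $\ell(u)=\ell(w)$}
   \label{eq:plan}
\end{alignat}
Here two edges are \emph{independent} if they have no common endpoint. The test
solves the \textsc{2-Sat} instance $\mathcal S(G)$ formed by \eqref{eq:cons}
and~\eqref{eq:plan} alone. It is correct, but the original proof is not: Fink et
al.~\cite{fprs} found an instance on which its greedy construction of a
transitive solution fails.

The known proof goes through \emph{Hanani-Tutte drawings}, in which every two
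independent edges have an even number of crossings. Fulek et al.\ proved that a
graph with such a level drawing is level planar~\cite{fpss}, and later proved
the radial analogue~\cite{fps1,fps2}. In each case they first treat drawings in
which all pairs of edges cross evenly, and then reduce to this weak theorem by
analyzing a minimal counterexample. In the radial case each step takes a paper,
and the induction must keep track of the cycles that wind around the origin.
Br\"uckner, Rutter and Stumpf~\cite{brs} translated between solutions of
$\mathcal S(G)$ and Hanani-Tutte drawings of an auxiliary graph $G^\star$. They
did the same for a new radial system $\mathcal S(G,A^+,A^-)$. With the theorems
of Fulek et al., this shows that both systems characterize planarity.

\subsubsection*{Contribution.}

We prove both characterizations of~\cite{brs} (Theorems~\ref{thm:level}
and~\ref{thm:radial} below) without using any of these results. A solution is a
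tournament on each level, and we remove its cyclic triangles by pivoting. The
key observation is that a pivoting step on one level extends to all lower levels
by an explicit formula, namely a sum modulo~2 along a path. In the radial case
we sum along two paths. The argument needs no weak Hanani-Tutte theorem, no
rotation systems or faces, and no decomposition at separating vertices. It also
makes the translation from solutions to Hanani-Tutte drawings unnecessary.

Several ingredients have precedents. Quicksort-style pivoting has been used to
rank tournaments~\cite{acn} and to find their modules~\cite{mm}. Comparing
components by their lowest level is familiar from the linear-time
algorithm~\cite{jl}. Our sum along a path is a parity substitute for the
mountain climbing theorem~\cite{gpy}. Switching of tournaments and its
four-vertex invariants are classical~\cite{bc}, and twist variables for edges
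appear in~\cite{fps2}. The crossing count that turns a Hanani-Tutte drawing into
a solution is adapted from~\cite{brs}.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and paths and components ignore edge directions.
Throughout, $G$ is a proper level graph and $V_i$ is the set of vertices on
level~$i$. The edges from $V_i$ to $V_{i+1}$ form \emph{layer}~$i$. A
\emph{sink} is a vertex without outgoing edges in $G$. Drawings are in general
position. In particular, no edge passes through a vertex and, after a
perturbation, no crossing lies on a level. We identify true with $1$ and false
with $0$, and compute with truth values and crossing counts in $\mathbb F_2$.

A \emph{star form} $G^\star$ of $G$ arises as follows. Replace each level $i$ by
a block of consecutive levels, one of which is called $m_i$. Replace each
$v\in V_i$ by a \emph{stretch edge} $e(v)=(\bots(v),\tops(v))$ within this
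block, where $\ell(\bots(v))\le m_i\le\ell(\tops(v))$. Replace each edge
$g=(u,v)$ by $g^\star=(\tops(u),\bots(v))$. Both the star form and the modified
star form of~\cite{brs} are of this kind, and our results hold for every star
form.

If $G$ is (radial) level planar, then so is $G^\star$. Indeed, widen each level
to a band in which every vertex $v$ has a narrow column of its own. Draw $e(v)$
in this column, with the incoming edges converging below $\bots(v)$ and the
outgoing edges diverging above $\tops(v)$.

An assignment $\phi$ that satisfies~\eqref{eq:cons} defines a tournament on each
level, with an \emph{arc} $u\to w$ if $\phi(uw)=1$. Set $c(x,y,z)=1$ if $x,y,z$
are distinct and form a cyclic triangle, and $c(x,y,z)=0$ otherwise. We call
$\phi$ \emph{transitive on} $W\subseteq V$ if $W$ contains no cyclic triangle.
For $W=V$ this is~\eqref{eq:trans}. \emph{Pivoting} a tournament at $x$ means
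reversing all arcs $y\to z$ with $c(x,y,z)=1$.

\begin{lemma}\label{lem:pivot}
Pivoting at a vertex $x$ of a cyclic triangle increases the number of strongly
connected components of a tournament.
\end{lemma}
\begin{proof}
All reversed arcs lie within the strongly connected component of $x$, so no
components merge. Afterwards no arc leads from an out-neighbor of $x$ to an
in-neighbor of $x$. Hence $x$ has become a component by itself.
\end{proof}

Fix a level $i$, and let $G_{\le i}$ be the subgraph induced by the levels up
to~$i$. For a vertex $v$ of $G_{\le i}$, let $d(v)=d_i(v)$ be the lowest level
met by its component in~$G_{\le i}$. A path from level $i$ down to that level
need not be monotone, but modulo~2 it behaves as if it were.

\begin{lemma}\label{lem:path}
Let $x\in V_i$ and $d(x)\le p\le i$. There are a path $P$ in $G_{\le i}$
starting at $x$ and sets $X_j\subseteq V_j$ for $p\le j\le i$, with $X_i=\{x\}$,
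such that the following holds for $p\le j<i$. If $P_j$ is the set of edges of
$P$ in layer $j$, then $X_j\cup X_{j+1}$ is the set of vertices of odd degree in
$P_j$.
\end{lemma}
\begin{proof}
Let $P$ be a path in $G_{\le i}$ from $x$ to level $p$ that stops at its first
vertex on that level. For $p\le j<i$ let $X_j$ consist of the vertices of $V_j$
that have odd degree in $P_j$. A vertex on a level $j+1$ with $p<j+1<i$ has even
degree in $P$, so its degrees in $P_j$ and $P_{j+1}$ have the same parity. If
$p<i$, then $x$ is the only vertex on level $i$ of odd degree in $P_{i-1}$.
\end{proof}

We process the vertices by decreasing level. On level $i$ the non-sinks come
before the sinks, and each of these two groups is sorted by nondecreasing~$d_i$.
Fix one such order and call it the \emph{processing order}.

\section{Level Planarity}
\label{sec:level}

We first show that cyclic triangles are carried along edges. From this we deduce
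that a pivoting step extends downwards. The processing order will ensure that
nothing has to change further up.

\begin{lemma}\label{lem:triangle}
Let $\phi$ satisfy $\mathcal S(G)$. Let $(x,x'),(y,y'),(z,z')$ be edges of one
layer, not necessarily distinct, of which the last two are independent. Then
$c(x,y,z)=c(x',y',z')$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider the case $c(x,y,z)=1$. If $x'=y'$, then the
first two edges are both independent of the third. This gives
$\phi(xz)=\phi(y'z')=\phi(yz)$, which is false in a cyclic triangle. So
$x'\ne y'$, and likewise $x'\ne z'$. The three edges are therefore pairwise
independent, and \eqref{eq:plan} yields $c(x',y',z')=1$.
\end{proof}

Given $x\in V_i$, call a pair $yz$ of distinct vertices on a common level of
$G_{\le i}$ \emph{$x$-shallow} if $d(y)\ge d(x)$ or $d(z)\ge d(x)$. No such
pair lies below level $d(x)$. Moreover, $d$ is constant along edges. So for
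independent edges $(y,y'),(z,z')$ in one layer of $G_{\le i}$, the pair $yz$ is
$x$-shallow if and only if $y'z'$ is.

\begin{lemma}\label{lem:extend}
Let $\phi$ satisfy $\mathcal S(G)$ and let $x\in V_i$. Then
$\mathcal S(G_{\le i})$ has a solution $\phi'$ that differs from $\phi$ on level
$i$ exactly in the $x$-shallow pairs $yz$ with $c(x,y,z)=1$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:path} with $p=d(x)$. For each $x$-shallow pair $yz$, say on
level~$j$, set
\[
  \phi'(yz)=\phi(yz)+\sum_{a\in X_j}c(a,y,z),
\]
and leave all other pairs unchanged. This preserves~\eqref{eq:cons} and has the
required effect on level $i$. Let $(y,y'),(z,z')$ be independent edges in a
layer $j<i$. If $yz$ and $y'z'$ are not $x$-shallow, then neither changes.
Otherwise $j\ge p$, and Lemmas~\ref{lem:path} and~\ref{lem:triangle} give
\[
  \sum_{a\in X_j}c(a,y,z)=\sum_{(a,a')\in P_j}c(a,y,z)
  =\sum_{(a,a')\in P_j}c(a',y',z')=\sum_{a'\in X_{j+1}}c(a',y',z').
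\]
So both pairs change by the same amount, and~\eqref{eq:plan} is preserved.
\end{proof}

\begin{lemma}\label{lem:sort}
If $\mathcal S(G)$ has a solution, then it has a transitive solution.
\end{lemma}
\begin{proof}
We show by induction that for every prefix $W$ of the processing order some
solution is transitive on $W$. Assume this for $W$. Let $v$ be the next vertex,
let $i=\ell(v)$ and let $U=W\cap V_i$. Among the solutions that are transitive
on $W$, choose $\phi$ so that the tournament $T$ on $U\cup\{v\}$ has as many
strongly connected components as possible. It suffices to show that $T$ is
transitive.

Suppose not. Among the vertices of $U$ that lie on a cyclic triangle of $T$,
choose $x$ with $d(x)$ minimum. Take $\phi'$ from Lemma~\ref{lem:extend} and
extend it by $\phi$ to the levels above $i$.

\emph{Step 1: The change from $\phi$ to $\phi'$ pivots $T$ at $x$.}
If $x,y,z$ form a cyclic triangle of $T$, then $y$ or $z$ lies in $U$. By the
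choice of $x$, the pair $yz$ is $x$-shallow, so it is reversed. No other pair of
$T$ is reversed. In particular, no pair within $U$ is reversed, since $x\in U$.
Hence $\phi'$ is transitive on $W$, and by Lemma~\ref{lem:pivot} it has more
strongly connected components on $U\cup\{v\}$ than $\phi$.

\emph{Step 2: $\phi'$ is a solution.}
Only layer $i$ remains to be checked. Let $(y,y'),(z,z')$ be independent edges
in this layer. It suffices to show $c(x,y,z)=0$. If $x$ is a sink, then $y$ and
$z$ precede $x$, so all three lie in $U$ and we are done. Otherwise there is an
edge $(x,x')$. Then $c(x,y,z)=c(x',y',z')=0$ by Lemma~\ref{lem:triangle} and
because $V_{i+1}\subseteq W$.

Together, the two steps contradict the choice of $\phi$.
\end{proof}

\begin{lemma}\label{lem:ht}
If $G^\star$ has a Hanani-Tutte level drawing, then $\mathcal S(G)$ is
satisfiable.
\end{lemma}
\begin{proof}
For distinct $u,w\in V_i$, let $\psi(uw)$ say that $e(u)$ is left of $e(w)$ on
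level~$m_i$. Let $\kappa(uw)$ be the parity of the number of crossings of $e(u)$
and $e(w)$ below~$m_i$. As these edges are independent, counting above $m_i$
gives the same value. The assignment $\phi=\psi+\kappa$
satisfies~\eqref{eq:cons}.

Let $g=(u,v)$ and $h=(w,x)$ be independent edges in layer $i$. The paths
$e(u)\,g^\star e(v)$ and $e(w)\,h^\star e(x)$ are vertex-disjoint, so they cross
evenly. Modulo~2, they cross $\kappa(uw)$ times below $m_i$ and $\kappa(vx)$
times above $m_{i+1}$, and hence $\kappa(uw)+\kappa(vx)$ times in between. Their
left-to-right order changes exactly at the crossings. Thus
\begin{equation}\label{eq:count}
  \psi(uw)+\psi(vx)=\kappa(uw)+\kappa(vx),
\end{equation}
which says that $\phi(uw)=\phi(vx)$.
\end{proof}

\begin{theorem}\label{thm:level}
For a proper level graph $G$ the following are equivalent:
(a)~$\mathcal S(G)$ is satisfiable; (b)~$G^\star$ has a Hanani-Tutte level
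drawing; (c)~$G$ is level planar.
\end{theorem}
\begin{proof}
We saw (c)$\implies$(b) in Section~\ref{sec:prelim}, and (b)$\implies$(a) is
Lemma~\ref{lem:ht}. Given~(a), order each level by the solution from
Lemma~\ref{lem:sort} and draw the edges straight. By~\eqref{eq:plan} no two of
them cross.
\end{proof}

\section{Radial Level Planarity}
\label{sec:radial}

We first pass from the radial constraints of~\cite{brs} to a more symmetric
system. We then repeat the argument of Section~\ref{sec:level} with quadruples
in place of triangles, and finally read off a drawing.

\myparagraph{Two Constraint Systems}
\emph{Reference sets} $A^+,A^-$ consist of vertices
$\alpha_i^+,\alpha_i^-\in V_i$, possibly equal, such that
$\eps_i=(\alpha_i^+,\alpha_{i+1}^-)$ is an edge whenever layer $i$ is nonempty.
The other edges of layer $i$ fall into three sets: $E_i^+$ contains those that
start at $\alpha_i^+$, $E_i^-$ those that end at $\alpha_{i+1}^-$, and $E_i$ the
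rest. For $\alpha\in\{\alpha_i^+,\alpha_i^-\}$ and distinct
$u,w\in V_i\setminus\{\alpha\}$, a variable $\alpha uw$ says that $\alpha,u,w$
appear in clockwise order. For $g\in E_i^+\cup E_i^-$, a variable $l(g)$ says on
which side of $\eps_i$ the edge $g$ is attached. The system
$\mathcal S(G,A^+,A^-)$ consists of all instances of the following constraints
in which the variables are defined.
\begin{alignat}{2}
 \alpha uw&\iff\neg\alpha wu \label{eq:r1}\\
 (\alpha_i^-uw\iff\alpha_i^+uw)&\iff
   (\alpha_i^-u\alpha_i^+\iff\alpha_i^-w\alpha_i^+) \label{eq:r2}\\
 \alpha_i^-w\alpha_i^+&\iff\alpha_i^+\alpha_i^-w \label{eq:r3}\\
 \alpha_i^+uw&\iff\alpha_{i+1}^-vx &\quad& g,h\in E_i \label{eq:r4}\\
 l(g)&\iff\neg l(h) && g\in E_i^+,\ h\in E_i^- \label{eq:r5}\\
 l(g)&\iff\alpha_{i+1}^-xv && g\in E_i^+,\ h\in E_i \label{eq:r6}\\
 l(g)&\iff\alpha_i^+wu && g\in E_i^-,\ h\in E_i \label{eq:r7}
\end{alignat}
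In \eqref{eq:r4}--\eqref{eq:r7}, the edges $g=(u,v)$ and $h=(w,x)$ are
independent.

Our system $\mathcal R(G)$ has no reference vertices. A solution is a pair
$(\phi,t)$, where $\phi$ satisfies~\eqref{eq:cons} and the \emph{twists}
$t\colon E\to\mathbb F_2$ satisfy
\begin{equation}\label{eq:twist}
  \phi(uw)+\phi(vx)=t(g)+t(h)
\end{equation}
for all independent edges $g=(u,v)$, $h=(w,x)$ of one layer.

\begin{lemma}\label{lem:translate}
(i) If $G$ is radial level planar, then $\mathcal S(G,A^+,A^-)$ is satisfiable.
(ii)~If $\mathcal S(G,A^+,A^-)$ is satisfiable, then so is $\mathcal R(G)$.
(iii)~If $G^\star$ has a Hanani-Tutte radial level drawing, then $\mathcal R(G)$
is satisfiable.
\end{lemma}
\begin{proof}
An assignment satisfying~\eqref{eq:r1} defines two tournaments $\phi^+,\phi^-$
on each level $i$. In $\phi^\pm$, the vertex $\alpha_i^\pm$ has an arc to every
other vertex, and the remaining arcs are given by the variables
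$\alpha_i^\pm uw$. Set $s(\alpha_i^+)=0$ and $s(u)=\phi^-(u\alpha_i^+)$ for all
other $u\in V_i$. Set $l=0$ on $E_i\cup\{\eps_i\}$. Then
\eqref{eq:r2}--\eqref{eq:r7} are equivalent to
\begin{align}
 \phi^+(uw)+\phi^-(uw)&=s(u)+s(w), \label{eq:A}\\
 \phi^+(uw)+\phi^-(vx)&=l(g)+l(h), \label{eq:B}
\end{align}
for distinct $u,w\in V_i$ and for independent $g=(u,v)$, $h=(w,x)$ in layer $i$,
respectively. Indeed, \eqref{eq:A} holds by definition if
$\alpha_i^+\in\{u,w\}$. Otherwise it is~\eqref{eq:r3} or~\eqref{eq:r2},
according to whether $\alpha_i^-\in\{u,w\}$ or not. Similarly, \eqref{eq:B}
holds by definition if $\eps_i\in\{g,h\}$, and its four other cases are
\eqref{eq:r4}--\eqref{eq:r7}.

(i) Given a planar drawing, let $\phi^\pm$ be the clockwise order starting at
$\alpha_i^\pm$. Then $\phi^+$ arises from $\phi^-$ by moving the initial segment
on which $s=1$ to the end, which gives~\eqref{eq:A}. Cut the annulus of layer
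$i$ along $\eps_i$. In the resulting rectangle each endpoint of $\eps_i$ has a
first and a last copy. For $g\ne\eps_i$ let $l(g)=1$ if and only if $g$ uses a
last copy. The ends of two independent edges have the same order on both sides
of the rectangle, and using a last copy reverses the comparison on one side.
This gives~\eqref{eq:B}.

(ii) Take $\phi=\phi^-$ and $t(g)=l(g)+s(u)$ for $g=(u,v)$. Then
\eqref{eq:twist} is the sum of \eqref{eq:A} and~\eqref{eq:B}.

(iii) Fix a ray from the origin in general position. Follow the proof of
Lemma~\ref{lem:ht}, with $\psi$ the clockwise order starting at the ray. For
$g=(u,v)$ in layer $i$, let $t(g)$ count the crossings of the path
$e(u)\,g^\star e(v)$ with the ray between $m_i$ and $m_{i+1}$. The order of two
paths now also changes whenever one of them crosses the ray. This adds
$t(g)+t(h)$ to the right side of~\eqref{eq:count}, which then
becomes~\eqref{eq:twist}.
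\end{proof}

\myparagraph{Switching and Diamonds}
Let $(\phi,t)$ satisfy $\mathcal R(G)$. To \emph{switch} at a vertex, reverse
all arcs at it and add $1$ to the twists of all edges at it. This
preserves~\eqref{eq:twist}. In a linear order, switching at the vertices of an
initial segment moves that segment to the end.

For vertices $w,x,y,z$ on one level with $\{w,x\}\cap\{y,z\}=\emptyset$, let
\[
  \sep{wx}{yz}=\phi(wy)+\phi(wz)+\phi(xy)+\phi(xz).
\]
This value is unchanged by switching, by exchanging the two pairs, and by
exchanging the vertices within a pair. It is $0$ if $w=x$. Suppose that each of
the edges $(w,w'),(x,x')$ is independent of each of the edges $(y,y'),(z,z')$.
In the sum of the four corresponding instances of~\eqref{eq:twist} the twists
cancel, so
\begin{equation}\label{eq:carry}
  \sep{wx}{yz}=\sep{w'x'}{y'z'}.
\end{equation}

Four distinct vertices form a \emph{diamond} if all three ways of splitting them
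into two pairs give the value $1$. Set $q(w,x,y,z)=1$ if $w,x,y,z$ are distinct
and form a diamond, and $q(w,x,y,z)=0$ otherwise. Then $q$ is symmetric and
unchanged by switching. For $w\notin\{x,y,z\}$ we have
\begin{equation}\label{eq:cone}
  q(w,x,y,z)=c(x,y,z)\qquad\text{if }\phi(wx)=\phi(wy)=\phi(wz).
\end{equation}
To see this, let $x,y,z$ be distinct. Then $\sep{xy}{zw}=\phi(xz)+\phi(yz)$ is
$1$ if and only if exactly one arc of the triangle enters $z$, and likewise for
$x$ and $y$. In particular, a transitive tournament has no diamond.

\myparagraph{Constructing a Transitive Solution}
The next three lemmas correspond to Lemmas~\ref{lem:triangle},
\ref{lem:extend} and~\ref{lem:sort}. Diamonds are carried along edges up to an
error that the twists can absorb.

\begin{lemma}\label{lem:diamond}
Let $(\phi,t)$ satisfy $\mathcal R(G)$, and let $e=(r,r')$ and $f=(x,x')$ be
edges of one layer, possibly equal. There is a map $\tau=\tau_{e,f}$ from this
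layer to $\mathbb F_2$ that vanishes on the edges independent of $f$ and
satisfies
\[
  q(r,x,y,z)+q(r',x',y',z')=\tau(g)+\tau(h)
\]
for all independent edges $g=(y,y')$, $h=(z,z')$ of the layer.
\end{lemma}
\begin{proof}
For $e=f$ take $\tau=0$. Two cases remain.

\noindent\textbf{Case 1.} The edges $e,f$ are independent. Again take $\tau=0$.
By symmetry it suffices to show that $q(r,x,y,z)=1$ implies $q(r',x',y',z')=1$.
If $r'=y'$, then each of $e,g$ is independent of each of $f,h$. So
\eqref{eq:carry} gives $\sep{ry}{xz}=\sep{r'r'}{x'z'}=0$, which is false in a
diamond. The same argument excludes $r'=z'$, $x'=y'$ and $x'=z'$. Hence the four
edges are pairwise independent, and \eqref{eq:carry} applies to all three
splittings.

\noindent\textbf{Case 2.} The edges $e,f$ share one endpoint. By symmetry let
$r'=x'$ and $r\ne x$, so that $q(r',x',y',z')=0$. Since switching does not
affect $q$, we may switch at lower endpoints until all edges ending at $r'$ have
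twist $0$. For $g=(y,y')$ define $\tau(g)=c(r,x,y)$ if $y'=r'$, and $\tau(g)=0$
otherwise.

If neither $g$ nor $h$ ends at $r'$, we need $q(r,x,y,z)=0$. This holds because
for distinct $r,x,y,z$ equation~\eqref{eq:carry} gives
$\sep{rx}{yz}=\sep{r'r'}{y'z'}=0$.

Otherwise we may assume $y'=r'\ne z'$, and we need $q(r,x,y,z)=c(r,x,y)$.
By~\eqref{eq:twist}, the value $\phi(az)=\phi(r'z')+t(h)$ is the same for all
$a\in\{r,x,y\}\setminus\{z\}$. If $z\notin\{r,x,y\}$, apply~\eqref{eq:cone}. If
$z\in\{r,x,y\}$, it follows that $r,x,y$ do not form a cyclic triangle, so both
sides are $0$.
\end{proof}

\begin{lemma}\label{lem:rextend}
Let $(\phi,t)$ satisfy $\mathcal R(G)$ and let $r,x\in V_i$ with
$d(r)\le d(x)$. Then $\mathcal R(G_{\le i})$ has a solution $(\phi',t')$ such
that $\phi'$ differs from $\phi$ on level $i$ exactly in the $x$-shallow pairs
$yz$ with $q(r,x,y,z)=1$.
\end{lemma}
\begin{proof}
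Let $p=d(x)$. Lemma~\ref{lem:path} gives a path $P$ and sets $X_j$ for $x$, and,
with the same $p$, a path $Q$ and sets $R_j$ for $r$. For each $x$-shallow pair
$yz$ on level $j$, and for each edge $g$ in a layer $j$ with $p\le j<i$, set
\begin{align*}
 \phi'(yz)&=\phi(yz)+\sum_{a\in R_j}\sum_{b\in X_j}q(a,b,y,z),\\
 t'(g)&=t(g)+\sum_{e\in Q_j}\sum_{f\in P_j}\tau_{e,f}(g).
\end{align*}
Leave all other values unchanged. This preserves~\eqref{eq:cons} and has the
required effect on level $i$.

Let $g=(y,y')$ and $h=(z,z')$ be independent edges in a layer $j<i$. If $yz$ and
$y'z'$ are not $x$-shallow, then $g$ and $h$ lie outside the component of $x$ in
$G_{\le i}$. They are thus independent of all edges of $P$, and no term
of~\eqref{eq:twist} changes. Otherwise $j\ge p$. Sum the identity of
Lemma~\ref{lem:diamond} over all $e\in Q_j$ and $f\in P_j$. By
Lemma~\ref{lem:path}, the left side becomes the change of $\phi(yz)+\phi(y'z')$.
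The right side becomes the change of $t(g)+t(h)$. So \eqref{eq:twist} is
preserved.
\end{proof}

\begin{lemma}\label{lem:rsort}
If $\mathcal R(G)$ has a solution, then it has a transitive solution.
\end{lemma}
\begin{proof}
We use the induction of Lemma~\ref{lem:sort}, with $W,v,i,U$ as there. We may
assume $U\ne\emptyset$. Fix $r\in U$ with $d(r)$ minimum. Take a solution that
is transitive on $W$ and switch at all vertices $a\in V_i$ with $a\to r$. On $U$
this moves an initial segment to the end. So the solution is still transitive on
$W$, and now $r$ has an arc to every other vertex of $V_i$. Among all solutions
with these two properties, choose $(\phi,t)$ so that the tournament $T$ on
$U\cup\{v\}$ has as many strongly connected components as possible. The vertex
$r$ lies on no cyclic triangle. Together with~\eqref{eq:cone}, this gives
$q(r,x,y,z)=c(x,y,z)$ for all $x,y,z\in V_i$.

Suppose that $T$ is not transitive, and choose $x\in U$ as in
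Lemma~\ref{lem:sort}. Take $(\phi',t')$ from Lemma~\ref{lem:rextend}, and keep
the old values on the levels and layers above~$i$. On level $i$ the same pairs
are reversed as in Lemma~\ref{lem:extend}, and none of them contains $r$. So
Step~1 of Lemma~\ref{lem:sort} applies unchanged: $\phi'$ has both properties,
and it has more strongly connected components on $U\cup\{v\}$. To reach a
contradiction, it remains to find twists for layer~$i$.

Let $g=(y,y')$ and $h=(z,z')$ be independent edges in this layer. Then
\[
  \phi'(yz)=\phi(yz)+q(r,x,y,z).
\]
This is clear if $yz$ is $x$-shallow. If it is not, the non-sinks $y,z$ have
$d(y),d(z)<d(x)$ and therefore precede $x$. Then $r,x,y,z\in U$, so
$q(r,x,y,z)=0$, and the equation holds again.

If $r$ or $x$ is a sink, then $U$ contains all non-sinks of $V_i$. So
$q(r,x,y,z)=0$ for all such $g,h$, and we keep the old twists. Otherwise fix
edges $e=(r,r')$ and $f=(x,x')$. As $V_{i+1}\subseteq W$ contains no diamond,
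Lemma~\ref{lem:diamond} gives $q(r,x,y,z)=\tau_{e,f}(g)+\tau_{e,f}(h)$. Hence
$t'=t+\tau_{e,f}$ satisfies~\eqref{eq:twist} on layer~$i$.
\end{proof}

\myparagraph{Constructing a Planar Drawing}
It remains to realize a transitive solution geometrically.

\begin{lemma}\label{lem:draw}
If $\mathcal R(G)$ has a transitive solution, then $G$ is radial level planar.
\end{lemma}
\begin{proof}
Place the vertices of each level clockwise in the order given by $\phi$. It
suffices to draw each nonempty layer separately with these cyclic orders. Pick
an edge $\eps=(\alpha,\alpha')$ of the layer. Switch at initial segments so that
$\alpha$ and $\alpha'$ come first; this keeps the cyclic orders. If all edges of
the layer have a common endpoint, their twists are unconstrained, and we set
them to $0$. In any case we may assume $t(\eps)=0$, since we can add $1$ to all
twists of the layer. By~\eqref{eq:twist}, every edge of twist $1$ then shares
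exactly one endpoint with $\eps$.

View the annulus as a rectangle whose left and right sides are identified and
represent $\eps$. Thus $\alpha$ and $\alpha'$ each have a left and a right copy.
Draw all edges straight, using the right copy for edges of twist $1$ and the
left copy otherwise. Using a right copy reverses the comparison with an
independent edge on exactly one of the two levels. So by~\eqref{eq:twist} the
ends of two independent edges have the same order on both levels, and these
edges do not cross.

Two adjacent edges can cross only if they use different copies of their common
endpoint. By symmetry, let $(\alpha,y')$ start at the left copy and
$(\alpha,z')$ at the right copy, with $z'$ left of $y'$. Neither edge is $\eps$,
which is uncrossed. Since some twist is $1$, the layer has an edge that does not
start at $\alpha$. This edge ends left of $y'$ or right of $z'$. It therefore
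crosses one of the two edges and is independent of that edge, which we have
excluded.
\end{proof}

\begin{theorem}\label{thm:radial}
For a proper level graph $G$ with reference sets $A^+,A^-$ the following are
equivalent: (a)~$\mathcal S(G,A^+,A^-)$ is satisfiable; (b)~$G^\star$ has a
Hanani-Tutte radial level drawing; (c)~$G$ is radial level planar.
\end{theorem}
\begin{proof}
Statement (c) implies (a) by Lemma~\ref{lem:translate}(i), and (b) by
Section~\ref{sec:prelim}. Each of (a) and (b) makes $\mathcal R(G)$ satisfiable
by Lemma~\ref{lem:translate}, and then Lemmas~\ref{lem:rsort}
and~\ref{lem:draw} give~(c).
\end{proof}

The theorems of Fulek et al.~\cite{fpss,fps2} for arbitrary level graphs follow
by a similar crossing count.

\begin{corollary}
Every level graph $H$ with a Hanani-Tutte (radial) level drawing is (radial)
level planar.
\end{corollary}
\begin{proof}
For distinct edges $e,f$ of $H$ that meet level $j$, let $K_j(e,f)$ be the
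parity of the number of their crossings below level $j$. If they have the same
lower endpoint, count above level $j$ instead. Suppose that they meet level $j$
in distinct points, one of which is a vertex of $H$. Then $K_j(e,f)=0$. Indeed,
$j$ is their lowest or highest common level, and we count either no crossing or
all crossings of two independent edges.

Let $G$ be the proper subdivision of $H$. For distinct $u,w\in V_j$, set
$\kappa(uw)=K_j(e,f)$ if $u,w$ subdivide $e,f$, and $\kappa(uw)=0$ if $u$ or $w$
is a vertex of $H$. Independent edges $(u,v),(w,x)$ in layer $j$ that are parts
of $e,f$ then cross $K_j(e,f)+K_{j+1}(e,f)=\kappa(uw)+\kappa(vx)$ times
modulo~2. Let $\psi$ be the order on the levels in the drawing. In the radial
case, read it clockwise from a ray, and let $t$ count the crossings of each edge
of $G$ with that ray. As in Lemmas~\ref{lem:ht} and~\ref{lem:translate}(iii),
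$\psi+\kappa$ satisfies $\mathcal S(G)$, or $(\psi+\kappa,t)$ satisfies
$\mathcal R(G)$, respectively. So $G$, and hence $H$, is (radial) level planar.
\end{proof}

\section{Conclusion}

Pivoting explains directly why transitivity can be dropped, both for level
planarity and for radial level planarity. The proofs are constructive. For a
proper level graph with $n$ vertices, each vertex is inserted with fewer than
$n$ pivoting steps, and each step evaluates an explicit sum. Any solution can
therefore be turned into a planar drawing in polynomial time, which replaces the
greedy procedure refuted in~\cite{fprs}. Can the pivoting steps be organized so
that the total running time is quadratic?

\end{document}
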